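\documentclass[12pt]{amsart}
\usepackage[margin=1.25in]{geometry}
\usepackage{amsmath, amssymb, amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\title{A short proof of the generalized magic formula}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Epstein and Tiozzo extended Douady's magic formula to hyperbolic components lying on veins of the Mandelbrot set. We give a short proof of their theorem, in which a single gap in the orbit of the image angle shows both that this angle is real and that its ray lands. The proof applies to the whole boundary of the component, and also in the $1/2$-limb.
\end{abstract}

\maketitle

The \emph{Mandelbrot set} $\mathcal{M}$ consists of the parameters $c \in \mathbb{C}$ for which the critical point of $f_c(z) := z^2 + c$ has bounded orbit. Its external rays are labelled by angles in $\mathbb{R}/\mathbb{Z}$, and much of its structure is encoded by the doubling map $D(\theta) := 2\theta \bmod 1$.

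We write $\Xi$ for the angles whose rays land on the main cardioid, and $\mathcal{R}$ for those whose rays land at a real parameter. Douady's ``magic formula'' (see \cite{Bl}) relates these two sets.

\begin{theorem}[Douady] \label{T:Douady}
If $\theta \in \Xi$ and $0 \leq \theta < \frac12$, then $\frac12 + \frac{\theta}{4} \in \mathcal{R}$.
\end{theorem}

Epstein and Tiozzo \cite{ET} found an analogous formula for hyperbolic components which lie on a vein (the definitions are recalled in Section \ref{S:veins}). The purpose of this note is to give a short proof of their result, in the following stronger form. Here $W \cdot \theta$ is the angle obtained by writing the binary word $W$ in front of the binary expansion of $\theta$.

\begin{theorem} \label{T:main}
Suppose that the hyperbolic component $H$ is contained in the upper half plane and belongs to a vein $V$ of complexity $\delta_V$. Let $\mathbf{A}_H < \mathbf{B}_H$ be the repeating blocks of the two angles at its root. If the ray of angle $\theta$ lands on $\partial H$, then
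$$\Phi_H(\theta) := D^{\delta_V}(\mathbf{B}_H \mathbf{A}_H \cdot \theta)$$
belongs to $\mathcal{R}$.
\end{theorem}

The main theorem of \cite{ET} is the case in which $H$ is outside the $1/2$-limb and the ray lands on the upper part of $H$. For an example in the $1/2$-limb, take the component of period $6$ with root angles $22/63 = .\overline{010110}$ and $25/63 = .\overline{011001}$. It belongs to the vein of $3/8$, whose complexity is $2$, so that
$$\Phi_H(\theta) = 1001010110 \cdot \theta = \frac{598 + \theta}{1024}.$$

\smallskip
The idea of the proof is as follows. An angle $\sigma \geq 1/2$ is combinatorially real when its orbit under $D$ avoids the interval $(1-\sigma, \sigma)$. In Section \ref{S:comb} we show that the orbit of $\sigma = \Phi_H(\theta)$ avoids a larger interval
$$(\lambda, \sigma) \qquad \textup{with } \lambda < 1 - \sigma.$$
In Section \ref{S:landing} we observe that this is impossible at an infinitely renormalizable real parameter, where the orbit of $\sigma$ has to accumulate on $1 - \sigma$. The ray then lands by Yoccoz's theorem.

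Several ideas come from earlier work. The angle $\mathbf{B}_H \mathbf{A}_H \cdot \theta$ was considered by Bl\'e and Cabrera \cite{BC}. From \cite{ET} we take the plan of using the ends of the Hubbard tree to keep the orbit out of an arc around $1/2$, of comparing the two sides of this arc, and of concluding with Yoccoz's theorem; our Lemmas \ref{L:end} and \ref{L:digits} are counterparts of Proposition 8 and Lemma 9 there. For the main cardioid, an asymmetric gap appears in Jung's proof of Theorem \ref{T:Douady} \cite[Proposition 2.1]{Ju}, where landing is obtained from a separate non-renormalizability result of Bl\'e \cite{Bl}.

The main simplification is to deduce landing from the gap itself. This replaces the argument of \cite[Section 2]{ET}, which rests on Shallit's theorem on Sturmian sequences and a case analysis of residue classes, by one paragraph. We also have no need for the theory of combinatorial Hubbard trees developed in \cite{ET}. No result of \cite{ET} or \cite{BC} is used; the classical facts on which we rely are stated as (a)--(g) below.

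\section{Combinatorics of external rays} \label{S:comb}

Let $H$ and $V$ be as in Theorem \ref{T:main}, and let $p$ be the period of $H$. We abbreviate $A := \mathbf{A}_H$, $B := \mathbf{B}_H$, and regard angles as numbers in $[0,1)$. Since $H$ lies in the upper half plane, its root angles $a := .\overline{A}$ and $b := .\overline{B}$ satisfy
$$0 < a < b < 1/2.$$
In particular, each of the words $A$, $B$ begins with $0$ and contains a $1$.

\subsection{Veins and complexity} \label{S:veins}

We use the definitions of \cite{ET}. For a dyadic angle $\theta_0$, let $\Vert \theta_0 \Vert$ be the least $n$ with $D^n(\theta_0) = 0$. The \emph{pseudocenter} of an interval is its dyadic point with least $\Vert \cdot \Vert$. For a rational angle $\theta$, let $N(\theta)$ be the number of ends of the Hubbard tree of the associated postcritically finite polynomial. Each dyadic $\theta_0$ determines a \emph{vein} $V$, of \emph{complexity} $\delta_V := \Vert \theta_0 \Vert - 1$. The component $H$ \emph{belongs} to $V$ if $\theta_0$ is the pseudocenter of $(a,b)$ and $N(a) = N(\theta_0)$.

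Let $W$ be the longest common prefix of $A$ and $B$, and let $k < p$ be its length. Then $a = .W0\dots$ and $b = .W1\dots$, so the pseudocenter of $(a,b)$ is $\theta_0 = .W1$. Hence
$$\delta_V = k \qquad \textup{and} \qquad D^k(a) < 1/2 < D^k(b).$$

For the polynomial associated to $\theta_0$, the postcritical points are the landing points of the $k+2$ rays $\theta_0, D(\theta_0), \dots, D^{k+1}(\theta_0) = 0$. Each of them is mapped to the $\beta$-fixed point without passing through the critical point, so it receives only one ray and does not disconnect the Julia set. These points are thus $k+2$ distinct ends of the Hubbard tree, and we obtain
\begin{equation} \label{E:ends}
N(a) = N(\theta_0) \geq k + 2.
\end{equation}

\subsection{Tuning and the gap}

Binary sequences are ordered lexicographically. A \emph{tail} of a sequence is obtained by deleting $n \geq 0$ initial digits. For a sequence $s$, let $\mathfrak{T}(s)$ be the angle whose expansion results from $s$ by the substitution $0 \mapsto A$, $1 \mapsto B$, and let $\Lambda$ be the set of all these angles. No element of $\Lambda$ is dyadic. Since $A < B$ have the same length and the same first $k$ digits, the map
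\begin{equation} \label{E:monotone}
s \mapsto D^k(\mathfrak{T}(s)) \quad \textup{is increasing, with values in } [D^k(a), D^k(b)].
\end{equation}

We recall two facts about the rays landing on hyperbolic components.

\begin{itemize}
\item[(a)] (Douady \cite{Do1}.) The rays landing on $\partial H$ have angles $\mathfrak{T}(\eta)$, where $\eta$ is a binary expansion of an angle in $\Xi$. The cusp contributes both $\overline{0}$ and $\overline{1}$.
\item[(b)] (Bullett--Sentenac \cite{BS}.) The orbit of an angle $\eta \in \Xi$ is contained in $[\frac{\eta}{2}, \frac{\eta+1}{2}]$. In terms of expansions, this gives $u \geq 0\eta$ for every tail $u$ of $\eta$, an inequality which is trivial for $\eta = \overline{0}$ and $\eta = \overline{1}$.
\end{itemize}

The goal of this section is the following statement.

\begin{proposition} \label{P:gap}
Let $\theta$ be the angle of a ray landing on $\partial H$, and let $\sigma := \Phi_H(\theta)$. Then $\sigma > 1/2$, and there is $\lambda < 1 - \sigma$ such that the forward orbit of $\sigma$ avoids $(\lambda, \sigma)$.
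\end{proposition}

\subsection{The Hubbard tree}

Let $c_0$ be the center of $H$, and let $K$ be the filled Julia set of $f := f_{c_0}$. For $0 \leq j < p$, let $U_j$ be the Fatou component containing $c_j := f^j(c_0)$; note that $c_{p-1} = 0$. We write $[z,w]$ for the \emph{regulated arc} joining $z$ and $w$ in $K$, that is, the arc which crosses bounded Fatou components only along internal rays. The Hubbard tree $T$ is the union of the arcs $[c_i, c_j]$. The dynamic rays landing at a periodic point of $\partial K$ cut the plane into open \emph{sectors} based at that point. The following facts are standard \cite{DH, Do1, Mi}.

\begin{itemize}
\item[(c)] We have $f(T) \subseteq T$. If a periodic point $z \in \partial K$ lies in the interior of a regulated arc, then the endpoints of the arc lie in different sectors at $z$.
\item[(d)] The dynamic rays with angles in $\Lambda$ land on $\partial U_0$. Those of angles $a$ and $b$ land at the same periodic point $r$, and bound a sector $S$ at $r$ whose angles form the interval $(a,b)$. This sector contains $c_0$. It does not contain the critical point, nor any point of the orbit of $r$, nor any ray landing on that orbit.
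\end{itemize}

Proposition \ref{P:gap} will follow from two lemmas. The first is the only place where the vein hypothesis \eqref{E:ends} is needed.

\begin{lemma} \label{L:end}
If $x \in \Lambda$ and $0 \leq j < p$ with $j \neq k$, then $D^j(x) \notin (D^k(a), D^k(b))$.
\end{lemma}

\begin{proof}
The ends of $T$ are among the points $c_i$. For $i < p-1$ the map $f$ is injective near $c_i$, so if $c_i$ is not an end, then neither is $c_{i+1}$. The ends are therefore $c_0, \dots, c_{N(a)-1}$, and by \eqref{E:ends} they include $c_k$. (If one adjoins the $\beta$-fixed point to the tree, as is sometimes done in \cite{ET}, the ends are $\beta, c_0, \dots, c_{N(a)-2}$, and they still include $c_k$.)

Since $S$ contains $c_0$ but not $0$, the arc $[c_0, 0]$ passes through $r$. Hence $T$ contains the internal ray $[c_0, r]$ of $U_0$, as well as its image $[c_k, r_k]$, where $r_k := f^k(r)$. As $c_k$ is an end, this is the only internal ray of $U_k$ in $T$, so the arc $[c_k, c_j]$ passes through $r_k$. By (c), the components $U_j$ and $U_k$ lie in different sectors at $r_k$.

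Near $r$, the map $f^k$ is an orientation-preserving homeomorphism which sends rays to rays. Thus the sector $S_k$ at $r_k$ which contains $U_k$ has angles $(D^k(a), D^k(b))$. A ray with angle in this interval does not land at $r_k$, so it lands inside $S_k$. On the other hand, by (d) the ray $D^j(x)$ lands on $\partial U_j$, which is disjoint from the open set $S_k$.
\end{proof}

The second lemma uses that $H$ lies above the real axis. We denote by $Y^*$ the word obtained from $Y$ by exchanging $0$ and $1$.

\begin{lemma} \label{L:digits}
If $x \in \Lambda$ begins with $A$ and $y \in \Lambda$ begins with $B$, then
$$D^k(x) < 1 - D^k(y).$$
\end{lemma}

\begin{proof}
Write $a = .a_1 a_2 \dots$ and $b = .b_1 b_2 \dots$. We claim that
\begin{equation} \label{E:digits}
a_n \neq b_n \ \textup{ and } \ a_{n+1} = b_{n+1} \quad \Longrightarrow \quad a_{n+1} = b_{n+1} = 0.
\end{equation}
Otherwise, one of $D^{n-1}(a)$, $D^{n-1}(b)$ lies in $(\frac14, \frac12)$ and the other in $(\frac34, 1)$. These two rays and their common landing point form a curve $\Gamma$, which separates the rays with angles in $(0, \frac14)$ from those with angles in $(\frac12, \frac34)$. The set $f^{-1}(S)$ is connected, because $S$ contains the critical value, and it contains rays of both kinds, because $b < 1/2$. So $\Gamma$ meets $f^{-1}(S)$, that is, $f(\Gamma)$ meets $S$. This contradicts (d) and proves \eqref{E:digits}.

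Now $a_{k+1} \neq b_{k+1}$, while $a_{p+1} = b_{p+1} = 0$. The least $m > k+1$ with $a_m = b_m$ is thus at most $p+1$, and $a_m = b_m = 0$ by \eqref{E:digits}. The first $p+1$ digits of $x$ are $A0$, as for $a$, and those of $y$ are $B0$, as for $b$. Setting $Y := a_{k+1} \dots a_{m-1}$, we get $D^k(x) = .Y0\dots$ and $D^k(y) = .Y^*0\dots$. As neither number is dyadic,
$$D^k(x) = .Y0\ldots < .Y1\ldots = 1 - D^k(y). \qedhere$$
\end{proof}

\begin{proof}[Proof of Proposition \ref{P:gap}]
Write $\theta = \mathfrak{T}(\eta)$ as in (a), and let $t$ be the sequence $10\eta$, so that $\sigma = D^k(\mathfrak{T}(t))$. Apart from $t$ itself, a tail of $t$ which begins with $1$ has the form $1u$, where $u$ is a tail of $\eta$. Hence, by (b),
\begin{equation} \label{E:tails}
\textup{every tail of } t \textup{ which begins with } 1 \textup{ is at least } t.
\end{equation}
Set $\lambda := D^k(\mathfrak{T}(0\overline{1}))$. The first digit of $\sigma$ is $b_{k+1} = 1$, so $\sigma > 1/2$, and Lemma \ref{L:digits} gives $\lambda < 1 - \sigma$. Moreover, $(\lambda, \sigma) \subseteq (D^k(a), D^k(b))$ by \eqref{E:monotone}.

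Every point in the orbit of $\sigma$ can be written as $D^j(\mathfrak{T}(s))$, with $0 \leq j < p$ and $s$ a tail of $t$. If $j \neq k$, it lies outside $(\lambda, \sigma)$ by Lemma \ref{L:end}. If $j = k$, note that by \eqref{E:tails} either $s \leq 0\overline{1}$ or $s \geq t$. By \eqref{E:monotone}, the point is then at most $\lambda$ or at least $\sigma$.
\end{proof}

\section{Renormalization and landing} \label{S:landing}

It remains to see that a gap of this shape forces the ray to land on the real axis. This part of the argument makes no reference to $H$.

\begin{proposition} \label{P:landing}
Let $1/2 \leq \sigma < 1$ and $\lambda < 1 - \sigma$. If the forward orbit of $\sigma$ avoids $(\lambda, \sigma)$, then $\sigma \in \mathcal{R}$.
\end{proposition}

\subsection{Real rays and small copies}

The \emph{impression} of the parameter ray of angle $\sigma$ is the set of points of $\partial \mathcal{M}$ which are limits of parameters outside $\mathcal{M}$ whose external angles tend to $\sigma$. A ray whose impression is a single point lands at that point. A parameter is \emph{infinitely renormalizable} if it lies in small copies of $\mathcal{M}$ of arbitrarily large period. We need three known facts.

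\begin{itemize}
\item[(e)] (Douady \cite{Do2}; see \cite[Theorem 3.7]{Za}.) If $1/2 \leq \sigma < 1$ and the orbit of $\sigma$ avoids $(1 - \sigma, \sigma)$, then the impression of the ray $\sigma$ contains a real parameter.
\item[(f)] (Yoccoz \cite[Theorems I.B and III]{Hu}; for this form see \cite[Theorem 5.4]{Sc2} and \cite[Lemma 2.5]{Sc1}.) If $c$ is not infinitely renormalizable, then any impression containing $c$ equals $\{c\}$.
\item[(g)] (Tuning; see \cite{Do1} and \cite[Section 2]{Za}.) Let $c$ be real and infinitely renormalizable. A small copy of period $q \geq 2$ which contains $c$ is symmetric about the real axis, and $c$ lies strictly between its tip and its root. For some word $Z$ of length $q$ beginning with $1$, the angles at the root are $\omega = .\overline{Z}$ and $1 - \omega = .\overline{Z^*}$, and those at the tip are $\omega' = .Z\overline{Z^*}$ and $1 - \omega'$.
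\end{itemize}

\begin{proof}[Proof of Proposition \ref{P:landing}]
By (e), the impression of the ray $\sigma$ contains a real parameter $c$. By (f), it suffices to show that $c$ is not infinitely renormalizable.

Suppose that it is. Choose a small copy as in (g) whose period $q$ satisfies $2^{-q} < 1 - \sigma - \lambda$. Different copies have different root angles, so we may also require $\omega \neq \sigma$. The ray pairs at the root and at the tip bound an open region containing $c$, in which all external angles lie in $(1-\omega, 1-\omega') \cup (\omega', \omega)$. Since $c$ is in the impression of the ray $\sigma \geq 1/2$, it follows that
$$\omega' \leq \sigma < \omega.$$
All angles in $[\omega', \omega]$ begin with $Z$. Hence $\omega - \sigma \leq 2^{-q}$, and $D^q$ maps $[\omega', \omega]$ onto $[1 - \omega, \omega]$ affinely, with slope $2^q$ and fixed point $\omega$. Therefore
$$\lambda < 1 - \sigma - 2^{-q} \leq 1 - \omega \leq D^q(\sigma) < \sigma,$$
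contrary to the hypothesis.
\end{proof}

\subsection{Proof of the magic formula}

\begin{proof}[Proof of Theorem \ref{T:main}]
By Proposition \ref{P:gap}, the angle $\sigma = \Phi_H(\theta)$ satisfies the hypotheses of Proposition \ref{P:landing}, so it belongs to $\mathcal{R}$.
\end{proof}

The same criterion settles the case of the main cardioid.

\begin{proof}[Proof of Theorem \ref{T:Douady}]
Let $\sigma := \frac12 + \frac{\theta}{4}$ and $\lambda := \frac14 + \frac{\theta}{4}$; then $\lambda < 1 - \sigma$ because $\theta < \frac12$. We have $D(\sigma) = \frac{\theta}{2}$ and $D^2(\sigma) = \theta$, so by (b) the points $D^n(\sigma)$ with $n \geq 1$ all lie in $[\frac{\theta}{2}, \frac{\theta+1}{2}]$. Since $D$ maps $(\lambda, \sigma)$ into the complement of this arc, the orbit of $\sigma$ avoids $(\lambda, \sigma)$, and Proposition \ref{P:landing} applies.
\end{proof}

\begin{remark}
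For irrational $\theta$ and $H$ outside the $1/2$-limb, it is shown in \cite[Proposition 14]{ET} that $\Phi_H(\theta)$ is not renormalizable at all. We do not reprove this, since landing requires only the exclusion of infinite renormalization. The weaker property is also the one which persists in the $1/2$-limb: in the example of the introduction, every $\Phi_H(\theta)$ is a concatenation of the blocks $01$ and $10$, and so is renormalizable of period $2$.
\end{remark}

\begin{remark}
The proof of Proposition \ref{P:gap} uses only that $t$ begins with $1$ and satisfies \eqref{E:tails}. Thus $D^{\delta_V}(\mathfrak{T}(t)) \in \mathcal{R}$ for every such sequence. This includes every combinatorially real angle $t > 1/2$, even an infinitely renormalizable one.
\end{remark}

\end{document}
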